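\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
We study the Schr\"odinger equation on $\R^2$ with finitely many scalar or matrix potentials moving at distinct constant velocities. Matrix equations of this kind govern small perturbations of NLS multi-solitons. Assuming that each potential obeys the dispersive estimate when it is alone, we prove that scattering solutions satisfy
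$$\|\psi(t)\|_{L^\infty(\R^2)}\les (t-s)^{-1}\|\psi(s)\|_{L^1(\R^2)},\qquad 0\le s<t.$$
For regular thresholds we also obtain the integrable rate $t^{-1}(\log t)^{-2}$ near each moving center, with logarithmic weights. As an application we prove, under the customary spectral assumptions, asymptotic stability of well separated multi-solitons in the plane.
\end{abstract}

\title[Dispersive estimates for charge transfer models]{Dispersive estimates for charge transfer models in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On $\R^d$ the free propagator $e^{it\Delta}$ maps $L^1$ to $L^\infty$ with norm $C|t|^{-d/2}$. For $d=2$, Schlag \cite{Sc} established the same decay for $-\Delta+V$, on the continuous subspace, when zero energy is regular. Erdo\u gan and Green extended this to $s$-wave resonances in \cite{EG1}. In \cite{EG2} they showed that in the regular case logarithmic weights improve the rate to $t^{-1}(\log t)^{-2}$, which Murata \cite{Mur} had found in weighted $L^2$ spaces. In \cite{EG3} they proved both estimates for the matrix operator obtained by linearizing a nonlinear Schr\"odinger equation (NLS) at one soliton.

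Linearizing at several solitons gives a \emph{charge transfer model}, in which several potentials move along straight lines. The scattering theory of such models is due to Yajima \cite{Y1} and Graf \cite{Gr}, among others. For $d\ge3$, Rodnianski, Schlag and Soffer \cite{RSS1} proved $L^1\cap L^2\to L^2+L^\infty$ decay, and Cai \cite{Cai} proved $L^1\to L^\infty$ decay in the scalar case. See \cite{DSY} for Strichartz estimates. Asymptotic stability of multi-solitons for $d\ge 3$ was obtained in \cite{RSS2} and by Perelman \cite{P2}. For $d=1$, the linear and nonlinear problems were treated by Perelman \cite{P1} and by Chen and Moutinho \cite{CM1,CM2,CM3}.

To our knowledge, neither the dispersive estimate nor the stability result was known for $d=2$. The arguments for $d\geq3$ need $t^{-d/2}$ to be integrable at infinity, and those for $d=1$ rely on Jost solutions. In this paper we settle the two dimensional case.

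Let $\sigma_3=\mathrm{diag}(1,-1)$ and $w(x)=\log^2(2+|x|)$. For $1\le j\le m$ fix $\mu_j>0$, $\gamma_j\in\R$ and a line $x_j(t)=2v_jt+y_j$ in $\R^2$, and put
$$(\cG_j(t)f)(x)=e^{i\sigma_3(v_j\cdot x-|v_j|^2t+\mu_jt+\gamma_j)}f(x-x_j(t)).$$
We consider the equation
\begin{equation}\label{ctm}
i\partial_t\psi=-\sigma_3\Delta\psi+\sum_{j=1}^m\cG_j(t)V_j\cG_j(t)^{-1}\psi
\end{equation}
in $L^2(\R^2;\mathbb C^2)$, where the $V_j$ are $2\times2$ matrix functions. The $j$th center at rest is described by $\cH_j=\sigma_3(-\Delta+\mu_j)+V_j$. We use the following assumptions.

\smallskip
\noindent A1) The $v_j$ are distinct, and $|V_j(x)|\les_N\la x\ra^{-N}$ for every $N$.

\noindent A2) Outside $(-\infty,-\mu_j]\cup[\mu_j,\infty)$, the spectrum of $\cH_j$ consists of finitely many eigenvalues of finite algebraic multiplicity. With $\Pi_j$ the sum of their Riesz projections, $\|e^{-it\cH_j}(I-\Pi_j)\|_{1\to\infty}\les t^{-1}$ for $t>0$.

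\noindent A3) $\|w^{-1}e^{-it\cH_j}(I-\Pi_j)w^{-1}\|_{1\to\infty}\les t^{-1}(\log t)^{-2}$ for $t>2$.
\smallskip

By \cite[Theorem 1.1]{EG3}, A2) and A3) hold in the following situation: $V_j=\left[\begin{smallmatrix}-V^1&-V^2\\ V^2&V^1\end{smallmatrix}\right]$ is real, $-\sigma_3V_j$ is a positive matrix, $-\Delta+\mu_j-V^1+V^2\ge0$, there are no embedded eigenvalues, and the thresholds $\pm\mu_j$ are regular.

Following \cite{RSS1}, we call $\psi$ a \emph{scattering solution} if $\Pi_j\cG_j(t)^{-1}\psi(t)\to0$ as $t\to+\infty$ for every $j$.

\begin{theorem}\label{main}
Assume A1) and A2). The initial data of scattering solutions form a closed subspace of $L^2$. Its codimension is the total algebraic multiplicity of the eigenvalues in A2) with nonnegative imaginary part. Every scattering solution satisfies
\begin{equation}\label{disp}
\|\psi(t)\|_\infty\les\frac{1}{t-s}\|\psi(s)\|_1,\qquad 0\le s<t.
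\end{equation}
If A3) also holds, then for each $j$, $s\geq 0$ and $t>s+2$,
\begin{equation}\label{wdisp}
\big\|w(x-x_j(t))^{-1}\psi(t)\big\|_\infty\les\frac{\|w(s+|x|)\psi(s)\|_1}{(t-s)\log^2(t-s)}.
\end{equation}
\end{theorem}

The potentials need not be small or smooth. The centers may collide, their relative speeds may be small, and unstable eigenvalues are allowed. We have not tried to optimize the decay in A1). In the scalar case we obtain the following.

\begin{corollary}\label{scalar}
Let the $V_j$ be real scalar functions satisfying A1). Suppose that, for each $-\Delta+V_j$, zero is regular or is a resonance of the first kind (an $s$-wave resonance only). Then the scattering solutions of $i\partial_t\psi=-\Delta\psi+\sum_jV_j(x-x_j(t))\psi$ satisfy \eqref{disp} and
$$\|\psi\|_{L^q([0,\infty);L^r)}\les\|\psi(0)\|_2,\qquad \tfrac1q+\tfrac1r=\tfrac12,\quad 2<q\le\infty.$$
If zero is regular for every $j$, they also satisfy \eqref{wdisp}.
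\end{corollary}

We apply the linear theory to
\begin{equation}\label{nls}
i\partial_t\Psi+\Delta\Psi+f(\Psi)=0,\qquad x\in\R^2.
\end{equation}
Here $f(z)=F(|z|^2)z$ with $F$ real, $f$ is $C^3$ as a map of $\R^2$, $f'(0)=0$, and $|f''(z)|\les|z|^{\beta-2}$ for $|z|\le1$, with some $\beta>3$. For $\mu$ near $\mu_1,\dots,\mu_m$ we assume:

\smallskip
\noindent B1) There is a $C^2$ curve $\mu\mapsto\varphi_\mu\in\mathcal S(\R^2)$ of real radial solutions of $-\Delta\varphi+\mu\varphi=f(\varphi)$, and $\partial_\mu\|\varphi_\mu\|_2\ne0$.

\noindent B2) The linearized operator at $\varphi_\mu$ satisfies A2) and A3), uniformly in $\mu$.

\noindent B3) Its discrete spectrum consists of zero, with algebraic multiplicity six, and at most one pair of simple eigenvalues $\pm i\alpha_\mu$, $\alpha_\mu>0$.
\smallskip

For $\xi=(a,v,\theta,\mu)$ let $Q_\xi(x)=e^{i(v\cdot(x-a)+\theta)}\varphi_\mu(x-a)$. A \emph{free path} is a solution of $\dot\xi=\Xi(\xi):=(2v,0,\mu+|v|^2,0)$. Along a free path, $Q_{\xi(t)}$ is a soliton. Let $J$ be the set of $j$ for which the pair $\pm i\alpha_{\mu_j}$ is present. In that case let $Y^\pm_\xi$ be the translated and boosted eigenfunctions, so that $e^{\pm\alpha_\mu t}Y^\pm_{\xi(t)}$ solves the linearized equation along a free path.

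\begin{theorem}\label{stab}
Let $\xi^0_1,\dots,\xi^0_m$ be free paths with distinct velocities and with frequencies $\mu_j$. Assume B1)--B3), and let $s$ be sufficiently large. If $\|u_0\|_{H^2}+\|\la x\ra^2u_0\|_2\le s^{-3}$, then there is $h\in\R^J$, $|h|\les s^{-3}$, such that the solution of \eqref{nls} with
$$\Psi(s)=\sum_jQ_{\xi_j^0(s)}+u_0+\sum_{j\in J}h_jY^+_{\xi^0_j(s)}$$
exists for all $t\ge s$. There are paths $\xi_j(t)$, free paths $\xi_j^+$ with $|\xi_j^+(s)-\xi_j^0(s)|\les s^{-2}$, and $u_+\in L^2$ such that
$$\Big\|\Psi(t)-\sum_jQ_{\xi_j(t)}\Big\|_\infty\le\frac1{st},\qquad
\lim_{t\to\infty}\Big\|\Psi(t)-\sum_jQ_{\xi_j^+(t)}-e^{it\Delta}u_+\Big\|_2=0.$$
\end{theorem}

If $J=\emptyset$, this is asymptotic stability, in a neighborhood whose size depends on the separation. As in \cite{RSS2,P2}, the spectral conditions are hypotheses. For the ground states of $f(z)=|z|^{\beta-1}z$, $\beta>3$, B1) and the uniformity in B2) follow by scaling, and embedded eigenvalues are excluded in \cite{Kim}. What remains assumed in that case is the absence of internal modes and the regularity of the thresholds.

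The main difficulty in Theorem~\ref{main} is that a wave scattered by one center reaches another with amplitude $t^{-1}$, so that Duhamel's formula loses a logarithm. We show that, along the second center, this wave equals a \emph{free} wave up to an error integrable in time. The initial value of the free wave is a finite measure, which we call a virtual source. The second scattering is then controlled by the estimates for one center.

The virtual source is constructed with the device of \cite[Sections 6 and 8]{EG3}, which builds on \cite{Sc}. There the closed channel of the matrix resolvent is given the phase of the open channel, and $e^{i\lambda|x|}$ is factored out of the outer resolvents. The passage from polynomial to logarithmic weights also comes from \cite{EG2,EG3}. Multiple scattering expansions for moving centers appear in \cite{Ha,P2}, and the damping of the discrete spectrum is borrowed from Beceanu \cite{Be}. The virtual source is related in spirit to Yajima's representation of wave operators by reflections and translations \cite{Y2}.

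\section{Spectral theory and the damped evolution}

We first consider one center and omit its index. Let $X_\sigma=\la x\ra^{-\sigma}L^2$, $\cH_0=\sigma_3(-\Delta+\mu)$ and $\cR_0(\zeta)=(\cH_0-\zeta)^{-1}$. Off the essential spectrum the kernel of $\cR_0$ decays exponentially. Hence the ranges of $\Pi$ and $\Pi^*$ consist of rapidly decreasing $H^2$ functions. Fix $\kappa>0$ larger than the imaginary parts of all eigenvalues, and set
$$W=V-i\kappa\Pi,\qquad \cK=\cH_0+W.$$
Then $W:X_{-\sigma}\to X_\sigma$ for all $\sigma$, and A2) gives
\begin{equation}\label{one}
\|e^{-it\cK}\|_{1\to\infty}\les t^{-1},\qquad t>0.
\end{equation}
Under A3) we also have
\begin{equation}\label{wone}
|e^{-it\cK}(x,y)|\les\frac{w(x)w(y)}{t\,w(t)},\qquad t>0.
\end{equation}

Fix $0<\eps\le1$ and let $\mathcal D=\{|\Re\zeta|\ge\mu+\eps^2,\ 0\le\Im\zeta\le1\}$. Values on the real axis are always limits from above. We use the standard limiting absorption bounds for the free resolvent, see \cite{Ag,Mur}: for $\zeta\in\mathcal D$ and $\sigma>n+\frac12$,
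\begin{equation}\label{lap}
|\zeta|^{1/2}\|\partial_\zeta^n\cR_0(\zeta)\|_{X_\sigma\to X_{-\sigma}}+\|\partial_\zeta^n\nabla\cR_0(\zeta)\|_{X_\sigma\to X_{-\sigma}}\les|\zeta|^{-n/2}.
\end{equation}

\begin{lemma}\label{Tlem}
Let $\cT(\zeta)=W-W(\cK-\zeta)^{-1}W$, so that $(\cK-\zeta)^{-1}=\cR_0-\cR_0\cT\cR_0$. In the norm of $X_{-\sigma}\to X_\sigma$, for any $\sigma$, we have $\|\cT(\zeta)\|\les\log(2/\Im\zeta)$ for $0<\Im\zeta\le1$. Moreover, $\cT$ is bounded and continuous on $\mathcal D$, and
\begin{equation}\label{Thigh}
\|\partial_\lambda^n(\cT(\mu+\lambda^2)-W)\|\les\lambda^{-1},\qquad\lambda\ge\eps,\quad n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\sigma$ large. By \eqref{one} and the $L^2$ bound for $t\le1$, we have $\|e^{-it\cK}\|_{X_2\to X_{-2}}\les\la t\ra^{-1}$. The Laplace transform gives the first claim. It also shows that on $X_{-\sigma}$ the inverse $I-(\cK-\zeta)^{-1}W$ of $M(\zeta)=I+\cR_0(\zeta)W$ has norm $O(\log(2/\Im\zeta))$.

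By \eqref{lap}, $M$ is uniformly Lipschitz on $\mathcal D$. Choose $\eta_0$ with $\eta_0\log(2/\eta_0)$ small. A Neumann series about $\Re\zeta+i\eta_0$ bounds $M(\zeta)^{-1}$ uniformly for $\zeta\in\mathcal D$, $\Im\zeta\le\eta_0$. The remaining claims follow from $\cT-W=-WM^{-1}\cR_0W$ and \eqref{lap}.
\end{proof}

We return to $m$ centers. Translating time, and absorbing the constant translations and phases into the $V_j$, we may assume that $y_j=0$, $\gamma_j=0$ and $s\ge1$. Let $W_j(t)=\cG_j(t)W_j\cG_j(t)^{-1}$. Let $U(t,s)$ be the propagator of $-\sigma_3\Delta+\sum_jW_j(t)$, and let $U_0(t,s)=e^{i(t-s)\sigma_3\Delta}$. Put
$$p(t)=\min(t^{-7/8},t^{-1}).$$
For $\delta>0$ one has
\begin{equation}\label{conv}
\frac{p(a)p(b)}{p(a+b)}\les p(a)+p(b),\qquad \int_0^Dp(D-h)p(h)\la h\ra^{-\delta}\,dh\les p(D).
\end{equation}
Theorem~\ref{main} will be deduced from the next two theorems.

\begin{theorem}\label{thmA}
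Under A1) and A2), $\|U(t,s)-U_0(t,s)\|_{1\to\infty}\les p(t-s)$ for $1\le s<t$.
\end{theorem}

\begin{theorem}\label{thmB}
Under A1)--A3), for each $j$ and $1\le s<t$,
$$|U(t,s)(x,y)|\les\frac{w(x-x_j(t))\,w(s+|y|)}{(t-s)\,w(t-s)}.$$
\end{theorem}

The constants depend only on the decay of $V_j$ and of the kernel of $\kappa\Pi_j$, on the constants in \eqref{one} and \eqref{wone}, and on bounds for $|v_j|$, $|y_j|$, $\mu_j^{\pm1}$ and $|v_j-v_k|^{-1}$.

\section{Properties of the free resolvent}

In this section and the next there is again one center. The matrix $\cR_0(\zeta)(x,y)$ is diagonal, with entries $\pm\frac i4H_0^{(1)}(k_\pm|x-y|)$, where $k_\pm^2=\pm\zeta-\mu$ and $\Im k_\pm\ge0$. Recall that $|H_0^{(1)}(z)|\les|z|^{-1/2}e^{-\Im z}$ for $\Im z\ge0$, and that
\begin{equation}\label{half}
\big\|\la x'\ra^{-2}|x-x'|^{-1/2}\big\|_{L^2_{x'}}\les\la x\ra^{-1/2}.
\end{equation}
Splitting at $|x'|=|x|/2$, we get
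\begin{equation}\label{edge}
\|\cR_0(\zeta)(x,\cdot)\|_{X_{-6}}\les\la x\ra^{-1/2}\max_\pm|k_\pm|^{-1/2}\big(e^{-|x|\Im k_\pm/2}+\la x\ra^{-4}\big).
\end{equation}

For $\lambda\ge\eps$ and $d=|x-y|$ we write both channels with one phase:
$$\cR_0(\mu+\lambda^2)(x,y)=(\lambda d)^{-1/2}e^{i\lambda d}\,b(\lambda,d).$$
Let $M_{11}=\mathrm{diag}(1,0)$ and $c_0=e^{i\pi/4}/\sqrt{8\pi}$, and let $\vartheta\in C_c^\infty(\R)$ equal one near zero. The expansions of the Hankel function at zero and infinity give
\begin{equation}\label{bsym}
\big|\partial_\lambda^n\big[b(\lambda,d)-c_0(1-\vartheta(\lambda d))M_{11}\big]\big|\les\lambda^{-n}\min\big((\lambda d)^{1/4},(\lambda d)^{-1}\big).
\end{equation}
In the second channel, the decay $e^{-d\sqrt{2\mu+\lambda^2}}$ absorbs the derivatives of $e^{-i\lambda d}$.

Let $\fA$ be the space of functions on $[\eps,\infty)$ of the form $\int e^{i\lambda\ell}\,d\mathfrak a(\ell)$, normed by the infimum of $\int(1+|\ell|)^{1/4}d|\mathfrak a|$. This is a Banach algebra. It contains $H^1(\eps,\infty)$ by the Cauchy--Schwarz inequality. By scaling, a function $a$ supported where $\lambda\approx K\gtrsim\eps$, with $|a|+K|a'|\le1$, has norm $O(1)$. The function $\vartheta(\lambda d)$ has norm $O(1)$ for bounded $d$, and vanishes on $[\eps,\infty)$ for large $d$. A dyadic decomposition in \eqref{bsym} therefore gives $\sup_d\|b(\cdot,d)\|_\fA<\infty$.

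For $x\in\R^2$ and a unit vector $\omega$, define
$$B_x(\lambda,x')=\frac{\la x\ra^{1/2}e^{i\lambda(|x-x'|-|x|)}}{|x-x'|^{1/2}}\,b(\lambda,|x-x'|),\qquad B^\infty_\omega(\lambda,x')=c_0e^{-i\lambda\omega\cdot x'}M_{11}.$$
Let $A_{x,y}(\lambda)=\int B_x\,[\cT(\mu+\lambda^2)B_y]\,dx'$, and define $A^\infty_{\omega,y}$ in the same way with $B_\omega^\infty$ in place of $B_x$. Then
\begin{equation}\label{amp}
[\cR_0\cT\cR_0](\mu+\lambda^2)(x,y)=\frac{e^{i\lambda(|x|+|y|)}}{\lambda\sqrt{\la x\ra\la y\ra}}\,A_{x,y}(\lambda).
\end{equation}

\begin{lemma}\label{Alem}
The functions $A_{x,y}$ and $A^\infty_{\omega,y}$ are bounded in $\fA$ and in every $C^n_b[\eps,\infty)$, uniformly in $x,y,\omega$. Moreover,
\begin{equation}\label{far}
|A_{x,y}(\lambda)-A^\infty_{\omega,y}(\lambda)|\les\lambda\Big(\frac1{|x|}+\Big|\frac{x}{|x|}-\omega\Big|\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $||x-x'|-|x||\le|x'|$. So, for $n\geq1$, the norms of $B_x(\cdot,x')$ in $\fA$ and in $C_b^n$ are $O(\la x'\ra^n\la x\ra^{1/2}|x-x'|^{-1/2})$. By \eqref{half}, this majorant is bounded in $X_{-n-2}$. The same is true for $B^\infty_\omega$. This gives the $C^n_b$ bounds.

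Write $\cT=W+(\cT-W)$. The contribution of $W$ is bounded in $\fA$ by the algebra property and Minkowski's inequality. That of $\cT-W$ is bounded in $H^1(\eps,\infty)$ by \eqref{Thigh}.

For \eqref{far} we may assume $|x|\ge1$. If $|x'|\le|x|/2$, then $|x-x'|-|x|=-x\cdot x'/|x|+O(|x'|^2/|x|)$, and \eqref{bsym} bounds $|B_x-B^\infty_\omega|$ by $\la x'\ra^2$ times the right side of \eqref{far}. The region $|x'|>|x|/2$ contributes $O(|x|^{-1})$ to the $X_{-4}$ norm.
\end{proof}

\section{Expansion of the scattered wave along a moving center}

Fix a relative velocity $v\ne0$, and let $\nu=|v|$, $\omega=v/\nu$ and $\eps=\min(1,\nu/24)$. We study the scattered wave
$$S(T)=e^{-iT\cK}-e^{-iT\cH_0},\qquad T>0.$$

\begin{prop}\label{virtual}
The kernel of $S(T)$ is continuous and is $O(p(T))$. Let $s\ge1$, $y\in\R^2$ and $\rho=\la y\ra$. There is a matrix valued measure $\phi$, independent of $T$, with
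\begin{equation}\label{mass}
\int\la y'\ra^{1/8}\,d|\phi|(y')\les\rho^{-1/8},\qquad \|e^{-iT\cH_0}\phi\|_\infty\les p(T),
\end{equation}
and with the following properties. Put $\cE(T)=S(T)\delta_y-e^{-iT\cH_0}\phi$. For $\tau=s+T$ and $x=2v\tau+z$,
\begin{align}
|S(T)(x,y)|&\les\la z\ra^2(T\tau\rho)^{-1/2},\label{Sb}\\
|\cE(T,x)|&\les\la z\ra^2\rho^{-1/8}p(T)\la T\ra^{-1/40}.\label{Eb}
\end{align}
There are also $\sigma$ and $C$ such that, for $u=S(T)\delta_y$ and for $u=\cE(T)$,
\begin{equation}\label{poly}
\|(u,\partial_Tu,\nabla u)\|_{X_{-\sigma}}\les\rho^C(T+T^{-1})^C.
\end{equation}
\end{prop}

The proof uses two lemmas. For a smooth $a$ with bounded derivatives, let $I_T[a](r)$ be the oscillatory integral $\int_\R e^{-iT\lambda^2+i\lambda r}a(\lambda)\,d\lambda$.

\begin{lemma}\label{sp}
If $a'\in L^1$, then $\|I_T[a]\|_\infty\les T^{-1/2}(\|a\|_\infty+\|a'\|_1)$. If in addition $a$ is supported in $[\eps,\infty)$, then $\|I_T[aa_1]\|_\infty\le\|a_1\|_\fA\|I_T[a]\|_\infty$. For any $a\in C_b^3$ and $T\ge1$,
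$$I_T[a](r)=\sqrt{\frac{\pi}{iT}}\,e^{ir^2/4T}a\Big(\frac r{2T}\Big)+O\big(T^{-1}\|a\|_{C^3_b}\big).$$
\end{lemma}

\begin{proof}
The first claim is van der Corput's lemma. The second holds because multiplication by $e^{i\lambda\ell}$ translates $r$. For the third, write $a(r/2T+u)=a(r/2T)+ug(u)$, where $|g^{(n)}(u)|\les\la u\ra^{-1}\|a\|_{C_b^3}$ for $n\le2$. Up to a phase, the error is $(2T)^{-1}\int e^{-iTu^2}g'(u)\,du$. Integrate by parts once more on $|u|\ge1$.
\end{proof}

Let $\chi_+$ be smooth, zero on $(-\infty,\mu+\eps^2]$ and one on $[\mu+4\eps^2,\infty)$. Set $\chi_-(E)=\chi_+(-E)$ and $\chi_0=1-\chi_+-\chi_-$. With $\Phi(\zeta)=e^{-iT\zeta}\cR_0\cT\cR_0(\zeta)$, Laplace inversion gives
$$S(T)=\frac i{2\pi}\int\Phi(E+i\eta)\,dE,\qquad\eta>0.$$
This integral converges absolutely when tested on Schwartz functions. Since $\partial_\eta\Phi=i\partial_E\Phi$, we have $S=S^++S^-+S^0$, where
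\begin{align*}
S^\pm(T)&=\frac i{2\pi}\int\chi_\pm(E)\Phi(E)\,dE,\\
S^0(T)&=\frac i{2\pi}\int\chi_0(E)\Phi(E+i\eta)\,dE-\frac1{2\pi}\int_0^\eta\!\!\int\chi_0'(E)\Phi(E+i\eta')\,dE\,d\eta'.
\end{align*}
In particular $S^0$ does not depend on $\eta\in(0,\eps^2]$. The next lemma says that slow waves do not reach the second center.

\begin{lemma}\label{low}
We have $|S^0(T)(x,y)|\les\la T\ra(\la x\ra\la y\ra)^{-1/2}$. If $|x|\ge\nu T$, then $|S^0(T)(x,y)|\les\la x\ra^{-5/4}\la y\ra^{-1/2}$.
\end{lemma}

\begin{proof}
In the region of integration, $(\Re k_\pm)^2\le(\Re k_\pm^2)_++\Im\zeta/2\le9\eps^2$. Hence $\Im k_\pm\ge\Im\zeta/(6\eps)\ge4\Im\zeta/\nu$. On the line $\Im\zeta=\eta$, both $|k_\pm|^{-1}$ and $\|\cT\|$ are $O(\eta^{-1/2})$. On the support of $\chi_0'$ they are $O(1)$. Thus, by \eqref{edge},
$$\sqrt{\la x\ra\la y\ra}\,|S^0(T)(x,y)|\les\eta^{-1}G(\eta)+\eta\sup_{\eta'\le\eta}G(\eta'),$$
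where $G(\eta)=e^{T\eta}(e^{-2\eta|x|/\nu}+\la x\ra^{-4})$. The choice $\eta=\eps^2/\la T\ra$ gives the first claim, and also the second for bounded $x$. For large $|x|\ge\nu T$, take $\eta=2\nu|x|^{-1}\log|x|$. Then $G(\eta)\les|x|^{-2}$, and $G(\eta')\les1$ for $\eta'\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{virtual}]
Conjugation by $(f_1,f_2)\mapsto(\bar f_2,\bar f_1)$ preserves $e^{-iT\cH_0}$. It turns $S^-$ into the $S^+$ of an operator with the same properties as $\cK$. We therefore treat $S^+$ and construct a measure $\phi^+$ for it. The measure $\phi$ is the sum of $\phi^+$ and its counterpart for $S^-$.

Let $\chi(\lambda)=\chi_+(\mu+\lambda^2)$ for $\lambda>0$, and $\chi(\lambda)=0$ otherwise. By \eqref{amp},
\begin{equation}\label{Splus}
S^+(T)(x,y)=\frac{ie^{-iT\mu}}{\pi\sqrt{\la x\ra\rho}}\,I_T[\chi A_{x,y}](|x|+|y|).
\end{equation}
Lemmas \ref{Alem} and \ref{sp} give $|S^+|\les(T\la x\ra\rho)^{-1/2}$. With Lemma~\ref{low} we obtain
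\begin{equation}\label{crude}
|S(T)(x,y)|\les(T^{-1/2}+\la T\ra)\rho^{-1/2}.
\end{equation}
This and \eqref{one} give the bound $O(p(T))$. Continuity follows after integrating by parts in $\lambda$, since $x\mapsto\partial_\lambda^nB_x$ is continuous into $X_{-n-2}$; the term $S^0$ is similar.

If $|z|\ge\nu\tau$, then \eqref{Sb} follows from \eqref{crude}. If $|z|\le\nu\tau$, then $|x|\approx\tau$ and $|x|\ge\nu T$, and \eqref{Sb} follows from the bound for $S^\pm$ and Lemma~\ref{low}.

\emph{The main term.} Let $T\ge1$ and $|z|\le\nu\tau$, and put $\lambda_*=(2\nu\tau+|y|)/(2T)$. We apply the expansion in Lemma~\ref{sp} to \eqref{Splus}, and use
\begin{gather*}
\frac{|x|+|y|}{2T}=\lambda_*+O\Big(\frac{|z|}T\Big),\qquad \frac{2\nu\tau}{\la x\ra}=1+O\Big(\frac{\la z\ra}\tau\Big),\\
(|x|+|y|)^2=\big|x+|y|\omega\big|^2+O(\rho|z|^2/\tau).
\end{gather*}
By \eqref{far}, $|A_{x,y}-A^\infty_{\omega,y}|(\lambda_*)\les\lambda_*\la z\ra/\tau\les\rho\la z\ra/T$. Since $\tau\ge T$, we find
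\begin{equation}\label{mainterm}
S^+(T)(x,y)=\frac{e^{-iT\mu}e^{i|x+|y|\omega|^2/4T}}{4\pi iT}\,c_1\sqrt{\frac T{\tau\rho}}\,(\chi A^\infty_{\omega,y})(\lambda_*)+O\Big(\frac{\rho\la z\ra^2}{T^{3/2}}\Big),
\end{equation}
where $c_1$ depends only on $\nu$.

The key point is that $T/\tau$ is a function of $\lambda_*$. Indeed, $|y|+2\nu s=2(\lambda_*-\nu)T$ and $|y|+2\lambda_*s=2(\lambda_*-\nu)\tau$. Therefore
$$\sqrt{T/\tau}=q(\lambda_*),\qquad q(\lambda):=\Big(\frac{|y|+2\nu s}{|y|+2\lambda s}\Big)^{1/2}.$$

\emph{The virtual source.} For $\lambda\ge\eps$ and $s\ge1$ we have $q^2\les\min(1,\rho/\lambda)$ and $|q^{(n)}|\les\lambda^{-n}q$. Thus $a_0=c_1\rho^{-1/2}\chi q$ satisfies
$$|a_0^{(n)}(\lambda)|\les\rho^{-1/4}\lambda^{-n-1/4}.$$
Let $a=a_0A^\infty_{\omega,y}$. A dyadic decomposition of $a_0$ and Lemma~\ref{Alem} show that $a(\lambda)=\int e^{i\lambda\ell}g(\ell)\,d\ell$ on $\R$, with $\int\la\ell\ra^{1/4}|g|\,d\ell\les\rho^{-1/4}$. Define
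$$\phi^+=\int g(\ell)\,\delta_{-(|y|+\ell)\omega}\,d\ell.$$
This measure satisfies the first bound in \eqref{mass}, and its mass is $O(\rho^{-1/4})$. Only its first row is nonzero. So, with $x_\perp$ the component of $x$ orthogonal to $\omega$,
\begin{equation}\label{vwave}
(e^{-iT\cH_0}\phi^+)(x)=\frac{e^{-iT\mu}e^{i|x_\perp|^2/4T}}{2\pi\sqrt{4\pi iT}}\,I_T[a](x\cdot\omega+|y|).
\end{equation}
For $T\le1$, Lemma~\ref{sp} gives
$$\|I_T[a]\|_\infty\les\rho^{-1/4}\sum_{K\text{ dyadic}}K^{-1/4}\min(K,T^{-1/2})\les\rho^{-1/4}T^{-3/8}.$$
Using the mass bound for $T\ge1$, we see that \eqref{vwave} is $O(\rho^{-1/4}p(T))$ for all $T$. With \eqref{Sb}, this yields
\begin{equation}\label{E1}
|\cE(T,x)|\les\la z\ra^2\rho^{-1/4}p(T).
\end{equation}
This proves \eqref{Eb} for $T\le1$.

Let $T\ge1$. For $|z|\le\nu\tau$, Lemma~\ref{sp} shows that \eqref{vwave} has exactly the main term in \eqref{mainterm}, with error $O(\la z\ra T^{-3/2})$. Including Lemma~\ref{low}, we get
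\begin{equation}\label{E2}
|\cE(T,x)|\les\la z\ra^2\rho\,T^{-5/4}.
\end{equation}
For $|z|\ge\nu\tau$, \eqref{E2} follows from $|\cE|\les T^{-1}$. The geometric mean of \eqref{E1} and \eqref{E2}, with weights $\frac9{10}$ and $\frac1{10}$, is \eqref{Eb}.

\emph{Derivatives.} Write $S^+(T)\delta_y$, and its first derivatives in $T$ and $x$, as integrals against $e^{-iT\lambda^2}d\lambda$. By \eqref{lap}, \eqref{Thigh} and \eqref{bsym}, the amplitudes and their first five $\lambda$-derivatives are $O(\rho^5\lambda^3)$ in $X_{-\sigma}$, for $\sigma$ large. Five integrations by parts give \eqref{poly}. The same argument applies to \eqref{vwave}, since $a$ has bounded derivatives. For $S^0$, differentiate with $\eta$ fixed and then take $\eta=\eps^2/\la T\ra$. Here one uses $\|(\cR_0,\nabla\cR_0)\|_{2\to2}\les\eta^{-1}$ on the line $\Im\zeta=\eta$, and \eqref{lap} on the support of $\chi_0'$.
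\end{proof}

\section{Proof of Theorem~\ref{thmA}}

Let $U_j(t,s)=\cG_j(t)e^{-i(t-s)\cK_j}\cG_j(s)^{-1}$, which is the propagator of $-\sigma_3\Delta+W_j(t)$. Let $S_j=U_j-U_0$. For two families of operators, write
$$(A*_jB)(t,s)=-i\int_s^tA(t,\tau)W_j(\tau)B(\tau,s)\,d\tau.$$
These products are associative, and $S_j=U_j*_jU_0=U_0*_jU_j$. For $j\ne k$ define the doubly scattered wave $S_{jk}=U_j*_jS_k$.

Put $P_j=U_0*_jU$, so that $U=U_0+\sum_jP_j$. Duhamel's formula also gives
\begin{equation}\label{duh}
U=U_j+\sum_{k\ne j}U_j*_kU=U_j+\sum_{k\ne j}(P_k+U_j*_jP_k).
\end{equation}
Applying $U_0*_j$ to the first equality, we get
\begin{equation}\label{fad}
P_j=S_j+\sum_{k\ne j}S_j*_kU=S_j+\sum_{k\ne j}U_j*_jP_k.
\end{equation}
Substituting the first form of \eqref{fad} into the second, we obtain
\begin{equation}\label{exp}
U=U_0+\sum_jS_j+\sum_{j\ne k}S_{jk}+\sum_{j\ne k,\ k\ne l}S_{jk}*_lU.
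\end{equation}

Fix $j\ne k$, $s\ge1$ and $y$. Put $\rho=\la y-x_k(s)\ra$ and $D=t-s$. We apply Proposition~\ref{virtual} in the frame of the $k$th center, with $v=v_j-v_k$. Keeping the names $\phi$ and $\cE$ after the change of frame, we have
\begin{equation}\label{split}
S_k(\tau,s)\delta_y=U_0(\tau,s)\phi+\cE(\tau).
\end{equation}
The bounds \eqref{Sb} and \eqref{Eb} now hold with $z=x-x_j(\tau)$, and the weight in \eqref{mass} becomes $\la y'-x_k(s)\ra^{1/8}$. It follows that
\begin{equation}\label{double}
S_{jk}\delta_y=S_j\phi+U_j*_j\cE.
\end{equation}
To justify $U_j*_jU_0\phi=S_j\phi$, mollify $\phi$. Then use dominated convergence, the second bound in \eqref{mass}, and the continuity of the kernel of $S_j$.

\begin{lemma}\label{late}
Suppose $\|Y(t,\tau)-U_0(t,\tau)\|_{1\to\infty}\les p(t-\tau)$. Let $u(\tau)$ be $\cE(\tau)$ or $S_k(\tau,s)\delta_y$, and let $L=2t\rho/\min(1,D)$. Then
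$$\Big\|\int_{s+D/2}^tY(t,\tau)W_j(\tau)u(\tau)\,d\tau\Big\|_\infty\les\log L\sup_{s+D/2\le\tau\le t}\|W_j(\tau)u(\tau)\|_1+L^{-2}.$$
If $u=\cE$ and $D\ge\sqrt s$, the right side is $O(\rho^{-1/10}D^{-51/50})$.
\end{lemma}

\begin{proof}
Let $h_0=L^{-C_0}$ with $C_0$ large. The range $t-\tau\ge h_0$ gives the first term. On the remaining range, \eqref{poly} shows that $g(\tau)=W_j\cG_j(\tau)^{-1}u(\tau)$ satisfies $\|g\|_1+\|g\|_2+\|g'\|_2\les L^C$. So $Y-U_0$ contributes $O(L^Ch_0^{1/8})$.

Up to the isometry $\cG_j(t)$, the contribution of $U_0$ is $\int_0^{h_0}e^{-ih\cH_0}g(t-h)\,dh$, where $\mu=\mu_j$. The Fourier multiplier $\int_0^he^{-ih'\cH_0}dh'$ is bounded by $\min(h,2|\xi|^{-2})$. Hence it maps $L^2$ to $L^\infty$ with norm $O(h^{1/2})$. Integrating by parts, we bound this contribution by $L^Ch_0^{1/2}$. Both errors are $O(L^{-2})$ for large $C_0$.

The last claim follows from \eqref{Eb}, because $D\ge1$ and $t\le2D^2$ in that case.
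\end{proof}

\begin{prop}\label{Sjk}
For $j\ne k$, we have $\|S_{jk}(t,s)\delta_y\|_\infty\les\la y-x_k(s)\ra^{-1/10}p(t-s)$.
\end{prop}

\begin{proof}
If $D\ge\sqrt s$, we use \eqref{double}. The first term is $O(\rho^{-1/8}D^{-1})$ by \eqref{mass}. So is the part $\tau\le s+D/2$ of the second term, because \eqref{Eb} is integrable in $T$. Lemma~\ref{late} handles the rest.

If $D\le\sqrt s$, we use $\|W_j(\tau)S_k(\tau,s)\delta_y\|_1\les((\tau-s)s\rho)^{-1/2}$, which follows from \eqref{Sb}. Since $t\le2s$, Lemma~\ref{late} gives the bound
$$(Ds\rho)^{-1/2}\log L+L^{-2}\les\rho^{-1/10}p(D).\qedhere$$
\end{proof}

Next let $j\ne k$ and $k\ne l$. We have $S_{jk}*_lU_l=U_j*_jU_k*_kS_l$ and $U_j*_jU_k=S_j+S_{jk}$. Decomposing $S_l\delta_y$ along the $k$th center as in \eqref{split}, we get
$$(S_{jk}*_lU_l)\delta_y=S_{jk}\phi+(S_j+S_{jk})*_k\cE.$$
This is $O(p(D))$ in $L^\infty$, by Proposition~\ref{Sjk}, \eqref{Eb} and \eqref{conv}. Also, since $|x_k(\tau)-x_l(\tau)|\approx\tau$, Proposition~\ref{Sjk} implies
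$$\|S_{jk}(t,\tau)W_l(\tau)\|_{\infty\to\infty}\les\tau^{-1/10}p(t-\tau).$$

Let $f\in L^1\cap L^2$ with $\|f\|_1=1$, and put
$$r(t)=1+\|(U-U_0)(t,s)f\|_\infty/p(t-s).$$
By \eqref{exp} and the local in time $L^2$ bound for $U$, the function $r$ is bounded on bounded intervals. In the last sum of \eqref{exp}, write $U=U_l+(U-U_0)-S_l$. The preceding bounds and \eqref{conv} give
$$r(t)\les1+\int_s^t\big(p(t-\tau)+p(\tau-s)\big)\tau^{-1/10}r(\tau)\,d\tau.$$
Since $p\in L^{20/19}(0,\infty)$, H\"older's inequality yields
$$r(t)^{20}\les1+\int_s^t\tau^{-2}r(\tau)^{20}\,d\tau.$$
By Gronwall's inequality $r\les1$, uniformly in $s\geq1$. \qed

\section{Proof of Theorem~\ref{thmB}}

Fix $j$ and $t$. All kernels in this section are evaluated at $x=x_j(t)+z$. Put
$$\Lambda(h)=\frac{w(z)}{w(h)}+\frac{\la z\ra^2}{\la h\ra^{1/50}}.$$
It suffices to prove
\begin{equation}\label{goal}
|U(t,s)(x,y)|\les w(s+|y|)\Lambda(D)/D,\qquad D\ge\sqrt s.
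\end{equation}
Indeed, if $D\le\sqrt s$ or $\la z\ra\ge D^{1/200}$, then $w(z)w(s)\gtrsim w(D)$ and Theorem~\ref{thmA} suffices. Otherwise $\Lambda(D)\les w(z)/w(D)$.

Let $Z_k=S_k+S_{jk}$ for $k\neq j$. By \eqref{duh} and \eqref{fad},
\begin{equation}\label{wexp}
U=U_j+\sum_{k\ne j}Z_k+\sum_{k\ne j,\ l\ne k}\big(Z_k*_lU_l+Z_k*_l(U-U_l)\big).
\end{equation}
The term $U_j$ satisfies \eqref{goal} by \eqref{wone}.

We use the following observation twice. Let $D\ge\sqrt s$, and let $\cE$ be the error in a decomposition \eqref{split} along the $n$th center. Let $Y$ be as in Lemma~\ref{late}, and suppose that $|Y(t,\tau)(x,y')|\les w(\tau+|y'|)\Lambda(D)/D$ for $s\le\tau\le s+D/2$. Then
\begin{equation}\label{obs}
|(Y*_n\cE)(t,x)|\les\rho^{-1/10}w(s)\Lambda(D)/D.
\end{equation}
For the first half of the time interval, this follows from \eqref{Eb} and
$$\int_0^\infty w(s+T)p(T)\la T\ra^{-1/40}\,dT\les w(s).$$
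For the second half it follows from Lemma~\ref{late}.

We claim that, for all $1\le s<t$,
\begin{equation}\label{Zb}
|Z_k(t,s)(x,y)|\les\la y-x_k(s)\ra^{-1/10}w(s)\Lambda(D)p(D).
\end{equation}
By \eqref{split} and \eqref{double}, $Z_k\delta_y=U_j\phi+\cE+U_j*_j\cE$. For $D\ge\sqrt s$, the first term is estimated by \eqref{wone} and \eqref{mass}, the second by \eqref{Eb}, and the third by \eqref{obs}. For $D\le\sqrt s$ we have $w(s)\Lambda(D)\gtrsim1$, so Proposition~\ref{Sjk} handles $S_{jk}$. In this case $t\gtrsim\la D\ra^2$, so \eqref{Sb} handles $S_k$. This proves \eqref{Zb}.

Now let $D\ge\sqrt s$, and let $Y=U_k+U_j*_jU_k=U_j+Z_k$. Then $Z_k=Y*_kU_0$, and so $Z_k*_lU_l=Y*_kS_l$. Decomposing $S_l\delta_y$ along the $k$th center gives
$$(Z_k*_lU_l)\delta_y=Z_k\phi+Y*_k\cE.$$
This satisfies \eqref{goal} by \eqref{Zb} and \eqref{obs}.

Finally, by Theorem~\ref{thmA} and \eqref{Zb}, the last term in \eqref{wexp} is bounded by a constant times
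$$\int_s^t\Lambda(t-\tau)p(t-\tau)\,\tau^{-1/20}p(\tau-s)\,d\tau\les\frac{\Lambda(D)}D+D^{-21/20}\int_0^\infty\Lambda(h)p(h)\,dh.$$
The last integral is $O(\la z\ra^2)$, because $1/(h\log^2h)$ is integrable at infinity. This proves \eqref{goal}. \qed

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{scalar}}

Let $\psi$ solve \eqref{ctm}, and put $f=\psi(s)$ and $c_j(t)=\Pi_j\cG_j(t)^{-1}\psi(t)$. Then
\begin{equation}\label{rep}
\psi(t)=U(t,s)f+\kappa\sum_j\int_s^tU(t,\tau)\cG_j(\tau)c_j(\tau)\,d\tau.
\end{equation}
Since $\mathrm{Ran}\,\Pi_j\subset L^1\cap H^2$, Theorem~\ref{thmA} bounds the integrand in $L^\infty$ by $Cp(t-\tau)|c_j(\tau)|$. The same theorem and the identity $U=U_0+\sum_lU*_lU_0$ give $\|U(t,s)f\|_{L^2+L^\infty}\les\log(2+t)\|f\|_2$.

The vector $c=(c_j)$ solves $i\dot c=Hc+r$, where $H$ is the direct sum of the restrictions $\cH_j|_{\mathrm{Ran}\,\Pi_j}$ and
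\begin{equation}\label{rdef}
r_j=\Pi_j\cG_j^{-1}\sum_{k\ne j}\cG_kV_k\cG_k^{-1}\psi,\qquad|r(t)|\les_Nt^{-N}\|\psi(t)\|_{L^2+L^\infty}.
\end{equation}
Write $c=c^-+c^+$, where $c^-$ belongs to the eigenvalues with negative imaginary part.

For a scattering solution $c$ is bounded. Hence $\psi$ grows at most logarithmically in $L^2+L^\infty$, and $r$ decreases rapidly. No nonzero solution of $i\dot c^+=Hc^+$ tends to zero. Therefore, for $t\ge t_0\geq s$,
\begin{equation}\label{ode}
\begin{aligned}
c^-(t)&=e^{-i(t-t_0)H}c^-(t_0)-i\int_{t_0}^te^{-i(t-\tau)H}r^-(\tau)\,d\tau,\\
c^+(t)&=i\int_t^\infty e^{-i(t-\tau)H}r^+(\tau)\,d\tau.
\end{aligned}
\end{equation}
The exponentials decay in the first line and grow at most polynomially in the second. In particular $c$ decreases rapidly.

\emph{The estimates.} Normalize $\|f\|_1=1$. We have $|\Pi_j\cG_j(t)^{-1}U_0(t,s)f|\les\la t-s\ra^{-1}$. Hence \eqref{rep} gives
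$$|c(t)|\les p(t-s)+\int_s^tp(t-\tau)|c(\tau)|\,d\tau.$$
By Gronwall's inequality for weakly singular kernels, $|c(t)|\le C_Kp(t-s)$ on $(s,s+K]$ for every $K\ge1$.

Let $X=\sup_{t\ge s+K}(t-s)^2|c(t)|$, which is finite. For $t\ge s+K$, \eqref{rep} gives $\|\psi(t)\|_\infty\le C_K+CX$. Then \eqref{rdef} and \eqref{ode}, with $t_0=s+K$, give $X\le C_K'+CK^{-1}X$. Choosing $K$ large, independently of $s$, we conclude that
$$|c(t)|\les p(t-s)\la t-s\ra^{-1}.$$
Now \eqref{disp} follows from \eqref{rep} and \eqref{conv}. For \eqref{wdisp}, apply Theorem~\ref{thmB} to the first term of \eqref{rep} and to the part $\tau\le s+D/2$ of the integral. The remaining part is $O(D^{-2}\log D)$.

\emph{The codimension.} The flow of \eqref{ctm} is invertible on $L^2$, so we may take $s$ large. Fix $f\in L^2$, and let $c_f=(\Pi_j\cG_j(s)^{-1}f)_j$. Given any bounded continuous $c$ on $[s,\infty)$, define $\psi$ by \eqref{rep} and $r$ by \eqref{rdef}. Define a new $c$ by \eqref{ode}, with $t_0=s$ and initial value $c_f^-$. This affine map has Lipschitz constant $O(s^{-1})$. Its fixed point $c$ is linear in $f$, tends to zero, and satisfies $|c^+(s)|\les s^{-1}\|f\|_2$. Put $\Gamma f=c_f^+-c^+(s)$.

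If $f$ is the value at time $s$ of a scattering solution, then $\Gamma f=0$ by uniqueness of the fixed point. Conversely, the differences $d_j=\Pi_j\cG_j^{-1}\psi-c_j$ solve
$$i\dot d_j=\cH_jd_j-i\kappa\sum_k\Pi_j\cG_j^{-1}\cG_kd_k,\qquad d(s)=\Gamma f.$$
So $\Gamma f=0$ implies $d=0$, and then $\psi$ is a scattering solution of \eqref{ctm}. Finally, if $a=a^+$, then $\Gamma(\sum_j\cG_j(s)a_j)=a+O(|a|/s)$. Thus $\Gamma$ is onto the space of such $a$, and its kernel has the stated codimension. This proves Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{scalar}]
Apply Theorem~\ref{main} to the matrices $V_j\sigma_3$, with $\mu_j>\|V_j\|_\infty$. Assumption A2) holds by \cite{Sc} in the regular case, and by \cite{EG1} for a resonance of the first kind. Assumption A3) holds in the regular case by \cite{EG2}.

It remains to prove the Strichartz estimate for $q<\infty$. The $\Pi_j$ are now orthogonal, so $U$ is an $L^2$ contraction. By interpolation, $\|U(t,\tau)\|_{r'\to r}\les(t-\tau)^{-2/q}$. For a test function $G$, let $g(\tau)=\int_\tau^\infty U(t,\tau)^*G(t)\,dt$. Then $-\frac d{d\tau}\|g\|_2^2\le2|\la g,G\ra|$. The Hardy--Littlewood--Sobolev inequality gives $\|g(1)\|_2\les\|G\|_{L^{q'}L^{r'}}$. By duality, $\|U(\cdot,s)f\|_{L^qL^r}\les\|f\|_2$ for $s=1$, and likewise for every $s\ge1$. Unitarity, \eqref{rdef} and \eqref{ode} give $|c(t)|\les t^{-2}\|f\|_2$. The claim follows from \eqref{rep}.
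\end{proof}

\section{Proof of Theorem~\ref{stab}}

We use modulation as in \cite{We,RSS2,P2}, and the topological argument of \cite{CMM} for the unstable directions. Constants are independent of $s$.

\emph{Modulation.} Let $\Omega(u,g)=\Im\int u\bar g$, and normalize $\Omega(Y^+_\xi,Y^-_\xi)=1$. By B1), the matrix $\Omega(\partial_\xi Q_\xi,\partial_\xi Q_\xi)$ is invertible. As long as $\Psi$ is close in $L^\infty$ to a sum of separated solitons, the implicit function theorem gives $C^1$ paths $\xi_j=(a_j,v_j,\theta_j,\mu_j)$ such that
$$\Psi=\sum_jQ_{\xi_j}+u,\qquad\Omega(u,\partial_\xi Q_{\xi_j})=0.$$
Put $\mathfrak m_j=\dot\xi_j-\Xi(\xi_j)$ and $\|u\|_\loc=\max_j\|\la x-a_j\ra^{-1}u\|_\infty$. For $j\in J$ put $b_j^\pm=\Omega(u,Y^\mp_{\xi_j})$.

The map $h\mapsto b^+(s)$ is $O(s^{-3})$ at zero, and its derivative there is close to the identity. So we may prescribe $b^+(s)$ in the ball $|b^+(s)|\le s^{-3}$, with $h=O(s^{-3})$ depending continuously on it. Then
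\begin{equation}\label{init}
|\xi(s)-\xi^0(s)|+\|u(s)\|_{H^2\cap L^1}\les s^{-3},\quad\ \|w(s+|x|)u(s)\|_1\les s^{-3}\log^2s.
\end{equation}

Suppose that on $[s,t_1]$ we have
\begin{equation}\label{boot}
\|u\|_\infty\le\frac1{st},\qquad\|u\|_\loc\le\frac1{st\log^2t},\qquad|b^+|\le(st)^{-3/2},
\end{equation}
and that $v_j$, $\mu_j$, $a_j/t$ stay within $s^{-1}$ of their values on $\xi_j^0$. The $L^\infty$ bound prevents blow-up of the $H^2$ solution. Conservation of mass and energy gives $\|u\|_{H^1}\les1$. The inequality $\frac d{dt}\|x\Psi\|_2\le2\|\nabla\Psi\|_2$ gives $\|xu\|_2\les t$. Since $w(t+|x|)\les\log^2t+|x|/t$, we get
\begin{equation}\label{pure}
\big\|w(t+|x|)|u|^\beta\big\|_1\les(st)^{2-\beta}\log^2t.
\end{equation}

The equation for $u$ is
\begin{equation}\label{ueq}
i\partial_tu+\Delta u+\sum_jf'(Q_{\xi_j})u=-i\sum_j\mathfrak m_j\cdot\partial_\xi Q_{\xi_j}-\mathcal N.
\end{equation}
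By Taylor's formula and the separation of the solitons,
$$|\mathcal N|\les\sum_j\la x-a_j\ra^{-10}(|u|^2+t^{-10})+|u|^\beta.$$
The operator $\mathcal L_\xi=i(\Delta+f'(Q_\xi))$ is skew with respect to $\Omega$. The operator $\Xi\cdot\partial_\xi-\mathcal L_\xi$ maps each component of $\partial_\xi Q_\xi$ into their span, and maps $Y_\xi^\pm$ to $\mp\alpha_\mu Y_\xi^\pm$. Differentiating the orthogonality conditions and the $b_j^\pm$ therefore gives
\begin{equation}\label{mod}
|\mathfrak m|+\sum_{j\in J,\,\pm}|\dot b_j^\pm\mp\alpha_{\mu_j}b_j^\pm|\les\|u\|_\loc^2+t^{-10}\les(st)^{-2}(\log t)^{-4}.
\end{equation}
Consequently $|b^-|\les(st)^{-3/2}$, and the deviation of $v_j$, $\mu_j$, $a_j/t$ improves to $O(s^{-3})$.

\emph{Improvement of the decay bounds.} Let $\bar\xi_j$ be the free path with $\bar\xi_j(t_1)=\xi_j(t_1)$. By \eqref{mod},
\begin{equation}\label{path}
|\xi(t)-\bar\xi(t)|\les\int_t^{t_1}\tau|\mathfrak m(\tau)|\,d\tau\les s^{-2}(\log t)^{-3}.
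\end{equation}
The linearizations along the $\bar\xi_j$ form a model \eqref{ctm}. By \eqref{init} and \eqref{path}, its parameters $v_j$, $\mu_j$, $y_j$ are within $O(s^{-1})$ of those of the paths $\xi_j^0$. Hence Theorems \ref{thmA} and \ref{thmB} apply to its damped propagator $U$, with uniform constants.

Write \eqref{ueq}, for $\vec u=(u,\bar u)$, as
$$i\partial_t\vec u=\Big(-\sigma_3\Delta+\sum_jW_j(t)\Big)\vec u+\cF.$$
By B3), the Riesz projection at $\bar\xi_j$ is the $\Omega$-orthogonal projection onto the span of $\partial_\xi Q_{\bar\xi_j}$ and $Y^\pm_{\bar\xi_j}$. Thus $|\Pi_j\cG_j^{-1}\vec u|\les|b^+|+|b^-|+|\xi-\bar\xi|\,\|u\|_\loc$. Replacing $f'(Q_{\xi_j})$ by $f'(Q_{\bar\xi_j})$ produces a localized error of size $|\xi-\bar\xi|\,\|u\|_\loc$. Altogether,
$$|\cF|\les\frac{s^{-3/2}}{t\log^5t}\sum_j\la x-a_j\ra^{-8}+|u|^\beta.$$
With $\delta=\min(\frac12,\beta-3)$, \eqref{pure} and the $H^1$ bound give
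$$\|\cF\|_1\les\frac{s^{-1-\delta}}{t\log^5t},\qquad\|w(t+|x|)\cF\|_1\les\frac{s^{-1-\delta}}{t\log^3t},\qquad\|\cF\|_{W^{1,1}}\les1.$$

We split the Duhamel integral $\int_s^tU(t,\tau)\cF(\tau)\,d\tau$ into three parts.

For $\tau\le t/2$, Theorems \ref{thmA} and \ref{thmB} give $O(s^{-1-\delta}t^{-1})$ in $L^\infty$ and $O(s^{-1-\delta}t^{-1}(\log t)^{-2})$ in $\|\cdot\|_\loc$.

For $t/2\le\tau\le t-t^{-32}$, Theorem~\ref{thmA} gives $O(s^{-1-\delta}t^{-1}(\log t)^{-4})$ in $L^\infty$.

For the rest, splitting frequencies at $(t-\tau)^{-1/3}$ shows that $\|U_0(t,\tau)g\|_\infty\les(t-\tau)^{-2/3}\|g\|_{W^{1,1}}$. With Theorem~\ref{thmA}, this part is $O(t^{-4})$ in $L^\infty$.

Now consider $U(t,s)\vec u(s)$, using \eqref{init}. For $t\le2s$ it is $O(s^{-3})$ in $L^\infty$. Here we use Theorem~\ref{thmA} if $t\geq s+1$, and otherwise the boundedness of $W_j(t)$ on $H^2$. For $t\ge2s$ it is $O(s^{-3}t^{-1})$ in $L^\infty$ and $O(s^{-2}t^{-1}(\log t)^{-2})$ in $\|\cdot\|_\loc$. Hence, for large $s$, the first two bounds in \eqref{boot} hold with an extra factor $\frac12$.

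\emph{Conclusion.} The bootstrap can end only when $|b^+|=(st)^{-3/2}$. At such a time, \eqref{mod} gives
$$\frac d{dt}\big(t^3|b^+|^2\big)\ge t^3|b^+|\big(c|b^+|-C(st)^{-2}\big)>0.$$
Suppose that every choice of $b^+(s)$ had a finite exit time $t_1$. By this transversality, $t_1$ would depend continuously on $b^+(s)$, and would equal $s$ on the boundary of the ball. Then $b^+(s)\mapsto(t_1/s)^{3/2}b^+(t_1)$ would retract the ball onto its boundary, which is impossible. So \eqref{boot} holds on $[s,\infty)$ for some $h$. If $J=\emptyset$, no choice is needed.

By \eqref{mod}, $\int_t^\infty\tau|\mathfrak m|\,d\tau\les s^{-2}(\log t)^{-3}$. Hence there are free paths $\xi_j^+$ with $|\xi_j(t)-\xi_j^+(t)|\les s^{-2}(\log t)^{-3}$. Finally, \eqref{ueq} gives
$$\|(i\partial_t+\Delta)u\|_2\les\|u\|_\loc+t^{-10}+\|u\|_\infty^{\beta-1},$$
which is integrable in time. Therefore $e^{-it\Delta}u(t)$ converges in $L^2$. This proves Theorem~\ref{stab}. \qed

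\end{document}
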